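\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On Sybil-Proof Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an excludable public good can be funded by a randomized mechanism that is incentive compatible, Sybil-proof and free of deficit, and whose social cost with $n$ agents is within a factor $O(\log n\,(\log\log n)^3)$ of the optimum. The best known guarantee for a Sybil-proof mechanism was linear in $n$, which is unavoidable for deterministic mechanisms. A factor $\Omega(\log n)$ is necessary even without Sybils. Thus, the optimal ratio is $(\log n)^{1+o(1)}$, which answers a question of Mazorra and Della Penna up to the $\log\log n$ factors.

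Our mechanism is Sybil-proof in expectation over its own randomness, for all bids of the other agents. If Sybil-proofness is required for every realization of the randomness, the ratio is at least $n/2$.
\end{abstract}

\section{Introduction}

Many goods are costly to produce but, once produced, can be made available to any chosen set of users for free. Software, data feeds and shared blockchain infrastructure are examples. A cost-sharing mechanism decides from the users' bids whether to produce such a good, who gets access, and who pays. Online, a user can bid from several accounts, called Sybils, and she needs access on only one of them.

The standard solution is the Shapley mechanism, which serves the largest group whose members are all willing to pay an equal share of the cost. Its \emph{social cost}, the production cost plus the value of the excluded users, is within a factor $O(\log n)$ of the optimum, and this order is best possible \citep{dmrs}. However, it rewards Sybils. Suppose the cost is $1$ and two users have values $0.9$ and $0.4$. Under truthful bidding nothing is produced. If the first user opens a second account, the share falls to $1/3$ and she gets the good for $2/3$.

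\citet{mdp} asked which approximation ratio a truthful, deficit-free and Sybil-proof mechanism can achieve. \citet{mazorra} showed that for deterministic mechanisms the answer is linear in $n$. For randomized mechanisms, to our knowledge, the whole range between $\log n$ and $n$ was open.

Our main result, Theorem~\ref{main}, places the answer at the bottom of this range: a ratio of $O(\log n\,(\log\log n)^3)$ is achievable. The mechanism needs no prior and no bound on the number of agents or Sybils. It is built from a hypothetical fundraising campaign. Each account may be offered a random price, a random sample of the accepted offers is added up, and the chance of success rises smoothly with that sum. A factor of $(\log\log n)^3$ remains between our bound and the lower bound, and our constants are large.

Two devices in the proof resemble ones that \citet{pan} use to characterize the second price auction. The first is to compare a bidder's payoff in two populations that differ by one Sybil, and to chain these comparisons. The second is to fold an integral over two accounts along the diagonal, using their symmetry. There, the devices yield an impossibility. Here, we use them to certify a mechanism. We construct an upper bound on an attacker's payoff that equals her truthful payoff when she has no Sybils and does not increase in expectation when she adds one. The fold handles the difficult case, in which the Sybil contributes more than the account from which she consumes. A chain of Sybil deviations also shows that lotteries over deterministic Sybil-proof mechanisms do not help (Proposition~\ref{universal}).

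\subsection{Related Work}
Strategy-proof cost sharing was developed by \citet{ms}, and the social cost objective is due to \citet{rs}. \citet{dmrs} prove the logarithmic lower bound for randomized mechanisms. Closest to our work, \citet{mazorra} proves a lower bound of $(n+1)/2$ for deterministic, anonymous, upper semicontinuous, deficit-free Sybil-proof mechanisms. He also shows that the Shapley mechanism keeps its logarithmic guarantee in equilibria in which agents do use Sybils. In our mechanism, a single truthful bid is a dominant strategy. In auctions, Sybil-proofness goes back to \citet{yokoo}, and its worst-case welfare loss is studied by \citet{iwasaki}.

Several ingredients of the construction are familiar. Funding thresholds appear in \citet{bl}, random prices and sampling in prior-free auctions \citep{ghksw}, and smoothing as a way to limit a bidder's influence in \citet{mt}. \citet{pan} show by example that a lottery can be made Sybil-proof by withholding the good with high probability. We cannot simply withhold the good, because every excluded value counts toward the social cost.

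\section{Model}
The good costs $1$ to produce. For each finite set $N$ of {\bf accounts} and bids $b\in\mathbb{R}_+^N$, a {\bf mechanism} specifies a random set $S\subseteq N$ of served accounts and expected payments $p_i(b)$. The good is produced if $S\neq\emptyset$. We write $x_i(b)=\Pr[i\in S]$. An agent with value $V$ who controls a set $B$ of accounts has payoff
\[
V\cdot\Pr[S\cap B\neq\emptyset]-\sum_{i\in B}p_i(b).
\]
For a set $O$ of other accounts with given bids, $x(z;O)$ denotes the service probability of a single account that bids $z$. Likewise, $U(V;O)$ denotes the payoff from bidding the true value $V$ from a single account.

We impose five axioms. The first three concern fairness, participation and the budget.

\medskip\noindent{\bf Symmetry}: Relabeling the accounts relabels the outcome in the same way.

\medskip\noindent{\bf Individual Rationality}: $0\le p_i(b)\le b_ix_i(b)$ for all $b$ and $i$.

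\medskip\noindent{\bf No Deficit}: $\sum_i p_i(b)\ge\Pr[S\neq\emptyset]$ for all $b$.

\medskip
The other two concern incentives.

\medskip\noindent{\bf Incentive Compatibility}: For all $V$ and $O$, no single bid yields a payoff above $U(V;O)$.

\medskip\noindent{\bf Sybil-proofness}: For all $V$ and $O$, no finite set of accounts with arbitrary bids yields a payoff above $U(V;O)$.

\medskip
The {\bf social cost} at a profile $v$ of truthful bids is
\[
SC(v)=\Pr[S\ne\emptyset]+\sum_i v_i(1-x_i(v)).
\]
Its minimum over all outcomes is $\min\{1,\sum_iv_i\}$. The {\bf approximation ratio} $\alpha(n)$ is the supremum of $SC(v)/\min\{1,\sum_i v_i\}$ over non-zero profiles with $n$ agents.

\begin{remark}
Since our main result is positive, we use a strong form of Sybil-proofness. The agent may use any number of accounts, misreport on all of them, and know the other bids. In particular, Sybil-proofness implies Incentive Compatibility.
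\end{remark}

\section{Approximation Result}

\begin{theorem}\label{main}
There is a symmetric, individually rational, incentive compatible and Sybil-proof mechanism with no deficit and approximation ratio
\[
\alpha(n)=O\big(\log n\,(\log\log n)^3\big).
\]
\end{theorem}

\begin{proof}
We first define an auxiliary campaign and prove three lemmas about it. We then build the mechanism from the campaign.

\paragraph{The campaign.}
For $t\in(0,2]$, let
\[
L(t)=\ln(100/t),\qquad A(t)=2000\ln L(t),\qquad F(t)=\frac1{20A(t)}.
\]
Let $\mu$ be the measure on $(0,1]$ with $\mu((0,t])=F(t)$, and let $\nu(dt)=F(t)\mu(dt)$. The density of $\nu$ is
\[
g(t)=\frac{1}{40000^2\;t\,L(t)\,(\ln L(t))^3}.
\]
Define a smooth threshold $h$ by $h(z)=0$ for $z\le0$, $h(z)=1$ for $z\ge2$, and
\[
h(z)=\exp\Big(-\int_z^2\frac{A(t)}{t}\,dt\Big)\qquad\text{for }0<z<2 .
\]

Independently, each account $i$ is offered a price $c_i$ drawn from $\mu$. With the remaining probability $1-F(1)$ it gets no offer, and we set $c_i=\infty$. Its {\bf pledge} $C_i$ is $c_i$ if $c_i\le b_i$ and $0$ otherwise. A pledge $c>0$ is {\bf marked} with probability $F(c)$. Let $Z_i=C_i$ if the pledge is marked and $Z_i=0$ otherwise. We write $Z_O=\sum_{j\in O}Z_j$ for a set $O$ of accounts, and $Z$ for the sum over all accounts. The campaign succeeds with probability $h(Z-1)$. Put
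\[
y_i=\E\big[\one\{c_i\le b_i\}\,h(Z-1)\big],\qquad q_i=\E\big[C_i\,h(Z-1)\big].
\]
Since $h(Z-1)>0$ only if $\sum_iC_i\ge Z>1$, we have
\begin{equation}\label{cover}
\sum_i q_i\ \ge\ \E[h(Z-1)]\ \ge\ \max_i y_i .
\end{equation}

The first lemma collects the properties of $A$, $g$ and $h$ that we use. It is proved in the Appendix.

\begin{lemma}\label{calc}
Let $w\in(0,1]$.
\begin{enumerate}
\item[(a)] $A$ is non-increasing, $A\ge2000$, and $A(t/2)\le 2A(t)$. The density $g$ is non-increasing, and $t\,g(t)$ is non-decreasing.
\item[(b)] $h$ is non-decreasing, convex on $(-\infty,2]$, and Lipschitz with constant $A(1)$.
\item[(c)] If $w\le z\le z'$, then $h(z')\le h(z)\,e^{A(w)(z'-z)/w}$.
\item[(d)] If $z\le 3w/2$, then $h'(z)\le \frac18\,g(w)\,h(z+w/8)$.
\end{enumerate}
\end{lemma}

Fix a value $V\in(0,1]$, and write $z_+=\max\{z,0\}$. For $Y\in\mathbb{R}$ and $s\ge0$, define
\[
\Phi(Y,s)=\Big(a-\frac s2\Big)h(Y)+\int (V-s-t)_+\,h(Y+t)\,\nu(dt),
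\qquad a=\int (V-t)_+\,(\mu-\nu)(dt).
\]
This function will bound the payoff of an agent who consumes from one main account, when her Sybils have pledged $s$ in total and the marked pledges outside the main account sum to $Y+1$. The second lemma says that one more Sybil does not raise the bound.

\begin{lemma}\label{step}
For an account $j$ with any bid, and for all $Y\in\mathbb{R}$ and $s\ge0$,
\[
\E\,\Phi(Y+Z_j,\,s+C_j)\le\Phi(Y,s).
\]
\end{lemma}

\begin{proof}
Let $\beta=\min\{b_j,1\}$, $w=V-s$, and $\Delta_c(t)=h(Y+t+c)-h(Y+t)\ge0$. The expected change in $\Phi$ is
\begin{equation}\label{change}
\int_0^\beta G(c)\,\nu(dc)-\int_0^\beta D(c)\,\mu(dc),
\end{equation}
where $D(c)$ is the loss from paying a pledge $c$ and $G(c)$ is the gain from its being marked:
\begin{align*}
D(c)&=\Phi(Y,s)-\Phi(Y,s+c)=\frac c2\,h(Y)+I(c),\\
I(c)&=\int \min\{c,(w-t)_+\}\,h(Y+t)\,\nu(dt),\\
G(c)&=\Phi(Y+c,s+c)-\Phi(Y,s+c)\\
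&=\Big(a-\frac{s+c}2\Big)\Delta_c(0)+\int (w-c-t)_+\,\Delta_c(t)\,\nu(dt).
\end{align*}

We fold the double integral in $\int_0^\beta G\,d\nu$ along the diagonal. On the triangle $t<c$, we use
\[
\Delta_c(t)\le h(Y+t+c)-h(Y)=\Delta_t(c)+\Delta_c(0).
\]
The weight $(w-c-t)_+\,\nu(dc)\,\nu(dt)$ is symmetric in $c$ and $t$. Exchanging the two variables shows that the summand $\Delta_t(c)$ contributes at most as much as the region $t\ge c$. The summand $\Delta_c(0)$ joins the first term of $G$, and
\[
a+\int(V-t)_+\,\nu(dt)=\int(V-t)_+\,\mu(dt)\le VF(V).
\]
Therefore $\int_0^\beta G\,d\nu\le\int_0^\beta(G_1+2G_2)\,d\nu$, where
\[
G_1(c)=\Big(VF(V)-\frac{s+c}2\Big)_+\Delta_c(0),\qquad
G_2(c)=\int_c^1(w-c-t)_+\,\Delta_c(t)\,\nu(dt).
\]

If $G_1(c)>0$, then $s+c<2VF(V)$. In that case $w\ge V/2$ and $A(w)\le2A(V)$, so
\begin{equation}\label{small}
VF(V)\le\frac{w}{5A(w)}\qquad\text{and}\qquad c\le\frac{2w}{5A(w)}\le\frac w4 .
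\end{equation}
If $G_2(c)>0$, then $c<w/2$. Hence only $0<c\le w/2$ matters. For the rest of this proof, write $A=A(w)$. Since $\nu(dc)=F(c)\mu(dc)$ and $F(c)\le F(w)=1/(20A)$, expression \eqref{change} is non-positive once we show
\begin{equation}\label{goal}
G_1(c)+2G_2(c)\le 20A\,D(c).
\end{equation}

\emph{Case 1: $Y\ge w$.} By \eqref{small}, Lemma~\ref{calc}(c), and $e^z-1\le2z$ on $[0,1]$,
\[
G_1(c)\le\frac{w}{5A}\cdot\frac{2Ac}{w}\,h(Y)\le\frac c2\,h(Y).
\]
In $G_2$, put $z=t+c$, where we may assume $z\le w$. Lemma~\ref{calc}(c) gives $\Delta_c(t)\le\min\{1,Ac/w\}\,h(Y+z)$. Moreover,
\[
(w-z)\min\{1,Ac/w\}\le A\min\{c,w-z\},
\]
and $g(t)\le(z/t)g(z)\le2g(z)$ because $t\ge c$. Thus $G_2(c)\le2A\,I(c)$, and \eqref{goal} follows.

\emph{Case 2: $Y<w$.} Let $t_0=\max\{c,w/4\}$. Split $G_2=G_2^-+G_2^+$ into the integrals over $[c,t_0)$ and $[t_0,1]$.

If $t_0+c\ge w$, then $G_2^+=0$. Otherwise, substitute $z=t+c$ in the positive part of $\Delta_c(t)$, and discard the range $[t_0,t_0+c]$ from the negative part. This gives
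\[
G_2^+\le\int_{t_0+c}^{w}\big[(w-z)\,g(z-c)-(w-c-z)_+\,g(z)\big]\,h(Y+z)\,dz .
\]
On this range, $g(z-c)\le(1+c/t_0)\,g(z)$ by Lemma~\ref{calc}(a). Also $(w-z)c/t_0\le\min\{w-z,4c\}$. The bracket is therefore at most
\[
\big[\min\{c,w-z\}+(w-z)c/t_0\big]\,g(z)\le5\min\{c,w-z\}\,g(z),
\]
so $G_2^+\le5I(c)$.

The terms $G_1$ and $G_2^-$ vanish unless $c\le w/4$. For $c,t\le w/4$, convexity gives $\Delta_c(t)\le c\,h'(Y+w/2)$. Using \eqref{small} and then Lemma~\ref{calc}(d),
\begin{align*}
G_1+2G_2^-&\le\Big(\frac1{5A}+2\nu((0,1])\Big)\,w\,c\,h'(Y+w/2)\\
&\le w\,c\,h'(Y+w/2)\ \le\ \frac w8\,c\,g(w)\,h(Y+5w/8)\ \le\ I(c).
\end{align*}
The last step restricts the integral defining $I(c)$ to $[5w/8,3w/4]$. Altogether $G_1+2G_2\le11I(c)$, which implies \eqref{goal}.
\end{proof}

Chaining Lemma~\ref{step} over all Sybils gives the third lemma. Let $y(z;O)$ be the value of $y_i$ for a single account that bids $z$ against $O$.

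\begin{lemma}\label{chain}
Let $B$ be any finite set of accounts bidding against $O$, and let $i\in B$. Then, at the profile $O\cup B$,
\[
Vy_i-\sum_{j\in B}q_j\ \le\ \int_0^V y(z;O)\,dz .
\]
\end{lemma}

\begin{proof}
Let $J=B\setminus\{i\}$, $s=\sum_{j\in J}C_j$ and $Y=Z_O+Z_J-1$. Condition on all draws except those of account $i$, and let $\beta=\min\{b_i,1\}$. The left-hand side is the expectation of
\[
h(Y)\Big[\int_0^\beta (V-t)\,(\mu-\nu)(dt)-s\big(1-\nu((0,\beta])\big)\Big]
+\int_0^\beta (V-s-t)\,h(Y+t)\,\nu(dt).
\]
The first term covers the event that $i$ makes no marked pledge, and the second the event that it makes one. Since $\nu((0,1])\le1/2$, the sum is at most $\Phi(Y,s)$. The draws are independent, so we can apply Lemma~\ref{step} to the accounts in $J$ one at a time and obtain
\[
\E\,\Phi(Y,s)\le\E\,\Phi(Z_O-1,0).
\]
Finally,
\[
y(z;O)=\E\Big[\int_0^z h(Z_O-1)\,(\mu-\nu)(dt)+\int_0^z h(Z_O-1+t)\,\nu(dt)\Big].
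\]
Integrating over $z\in[0,V]$ gives exactly $\E\,\Phi(Z_O-1,0)$.
\end{proof}

\paragraph{The mechanism.}
The probabilities $y_i$ are too small for a good social cost. We therefore add free access when demand is large, and we sell all remaining probability at price $1$. Let $r_i=\E[Z_i]\le1$. Write $R_O=\sum_{j\in O}r_j$, and $R$ for the sum over all accounts. Put
\[
\varphi(z)=\frac{10}{\max\{10,z\}},\qquad \varphi_i=\varphi(R-r_i),
\]
and define
\[
(x_i,p_i)=
\begin{cases}
\big(1-\varphi_i(1-y_i),\ \ \varphi_i\,q_i\big)&\text{if }b_i<1,\\[2pt]
\big(1,\ \ \varphi_i\,(q_i+1-y_i)\big)&\text{if }b_i\ge1.
\end{cases}
\]
The mechanism draws a single uniform $\tau\in[0,1]$ and serves $S=\{i:x_i>\tau\}$. Consequently, for every non-empty set $B$ of accounts,
\begin{equation}\label{nested}
\Pr[S\cap B\ne\emptyset]=\max_{i\in B}x_i .
\end{equation}

Symmetry is immediate. The factor $\varphi_i$ does not depend on $b_i$. Hence $x_i$, as a function of $b_i$, is the distribution function of a random price in $[0,1]$, and $p_i=\int_{[0,b_i]}z\,dx_i(z)$. These are the payments of \citet{myerson}. The mechanism is thus individually rational and incentive compatible, and
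\begin{equation}\label{envelope}
U(V;O)=\int_0^V x(z;O)\,dz .
\end{equation}

\paragraph{No Deficit.}
Suppose $R\le10$. Then every $\varphi_i$ equals $1$. If all bids are below $1$, No Deficit follows from \eqref{cover} and \eqref{nested}. If some $b_i\ge1$, the revenue is at least $\sum_jq_j+1-y_i\ge1$.

Suppose $R>10$. The variable $Z-Z_i$ is a sum of independent variables in $[0,1]$. Its mean exceeds $9$, and its variance is at most its mean. By Chebyshev's inequality, $\Pr[Z-Z_i\ge3]\ge1/2$. On that event $h(Z-1)=1$, so $q_i\ge\E[C_i]/2$. Also $r_i\le F(1)\,\E[C_i]\le\E[C_i]/8$ and $\varphi_i\ge10/R$. Thus
\begin{equation}\label{pay}
p_i\ge\frac{40\,r_i}{R}\qquad\text{for all $i$, whenever }R>10 .
\end{equation}
Summing over $i$ gives No Deficit.

\paragraph{Sybil-proofness.}
For $V>1$ we have $U(V;O)=U(1;O)+V-1$, while the payoff of any deviation exceeds its payoff at value $1$ by at most $V-1$. The case $V=0$ is trivial. So let $V\in(0,1]$.

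Suppose the agent uses a non-empty set $B$ of accounts against $O$. Let $i\in B$ have the largest service probability, and let $J=B\setminus\{i\}$. By \eqref{nested}, her payoff is
\[
\Pi=Vx_i-\sum_{j\in B}p_j .
\]
Below, $R=R_O+R_B$ refers to the manipulated profile.

\emph{Case 1: $R\le10$.} All factors $\varphi_j$ equal $1$, and so does $\varphi(R_O)$. We have $p_j\ge q_j$ for all $j$. We also have $Vx_i-p_i\le Vy_i-q_i$, where for $b_i\ge1$ we use $V\le1$. Lemma~\ref{chain} and \eqref{envelope} give $\Pi\le U(V;O)$.

\emph{Case 2: $R>10$ and $R_B\ge R/2$.} By \eqref{pay} the agent pays at least $20$, so $\Pi<0$.

\emph{Case 3: $R>10$ and $R_O>R/2$.} Since $z\varphi(z)$ is non-decreasing and $R_O>1$,
\[
\varphi(R_O)-\varphi(R_O+R_J)\le\varphi(R_O)\,R_J/R_O\le\varphi(R_O)\,R_J .
\]
By Lemma~\ref{calc}(b),
\[
0\le y(z;O\cup J)-y(z;O)\le F(1)A(1)R_J\le R_J .
\]
Since $\varphi(R_O)\le20/R$, it follows that for all $z<1$,
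\[
x(z;O\cup J)-x(z;O)\le2\varphi(R_O)R_J\le\frac{40R_J}{R}.
\]
Incentive Compatibility for account $i$, together with \eqref{envelope} and \eqref{pay}, now gives
\[
\Pi\le U(V;O\cup J)-\sum_{j\in J}p_j\le U(V;O)+\frac{40R_J}{R}-\frac{40R_J}{R}=U(V;O).
\]

\paragraph{Social cost.}
If $\sum_iv_i\le1$, then $Z\le1$ and $R\le1$. Nobody is served, unless one agent has value exactly $1$, in which case only she is served. Either way the outcome is optimal.

Otherwise the optimum equals $1$. Agents with $v_i<1/n$ have total value at most $1$, and agents with $v_i\ge1$ are always served. For $1/n\le v_i<1$, Lemma~\ref{calc}(a) gives
\[
r_i\ge\int_{v_i/2}^{v_i}t\,g(t)\,dt\ge\gamma_n v_i,\qquad
\gamma_n=\frac{1}{2\cdot40000^2\,\ln(200n)\,(\ln\ln(200n))^3}.
\]
For these agents $1-x_i\le\varphi_i\le\varphi(R-1)$. Hence
\[
SC(v)\le2+\frac{R\,\varphi(R-1)}{\gamma_n}\le2+\frac{11}{\gamma_n},
\]
which completes the proof.
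\end{proof}

Next, we compare the theorem with what is possible when Sybils are absent. The following bound is due, up to the constant, to \citet{dmrs}. The Appendix gives the short proof in our model.

\begin{proposition}\label{lower}
Every individually rational and incentive compatible mechanism with no deficit has $\alpha(n)\ge(\ln n-1)/16$.
\end{proposition}

Adding Sybil-proofness to the other axioms therefore raises the optimal ratio by a factor of at most $O((\log\log n)^3)$.

\section{Universal Sybil-Proofness}
The mechanism of the previous section deters Sybils in expectation. One could ask for more: that an agent would not use Sybils even if she knew the mechanism's random draws. Call a mechanism {\bf universally Sybil-proof} if it is a lottery over deterministic mechanisms that are symmetric, individually rational and Sybil-proof.

The next result shows that this requirement brings back the linear bound. It is a variant of the theorem of \citet{mazorra} that needs no semicontinuity and requires No Deficit only in expectation.

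\begin{proposition}\label{universal}
Every universally Sybil-proof mechanism with no deficit has $\alpha(n)\ge n/2$.
\end{proposition}

\begin{proof}
Fix $v>0$ and $H$ with $2v<H<1$. Consider a deterministic mechanism in the lottery that serves someone when $n$ accounts bid $v$. Let $U_k$ be the payoff of a truthful agent with value $H$ who faces $k$ bids equal to $v$. By Symmetry, all $n$ accounts are served. Each pays at most $v$, so $U_{n-1}\ge H-v$.

We claim that for $k\ge1$, $U_k\ge H-2v$ implies $U_{k-1}\ge H-2v$. Consider the profile with one bid $H$ and $k$ bids $v$. By Symmetry, either none or all of the low bids are served.

If none is served, they pay nothing. The agent can then supply one of them as a free Sybil, so $U_{k-1}\ge U_k$.

If all are served, each pays at most $v$. Now raise one of them to $H$. By Incentive Compatibility, that account is still served and still pays at most $v$. By Symmetry, the same holds for the other account bidding $H$. An agent who faces $k-1$ low bids can submit both high bids herself, so $U_{k-1}\ge H-2v$.

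By induction $U_0>0$, so this deterministic mechanism serves a lone bid of $H$. For the lottery as a whole, however, a lone bid of $H$ satisfies $x\le p\le Hx$, which forces $x=0$. Hence, with probability one, nobody is served when $n$ agents have value $v$. The social cost is then $nv$, while the optimum is at most $1$. Letting $v\uparrow1/2$ proves the bound.
\end{proof}

The attack in this proof uses two accounts that free-ride on each other: neither is needed to reach the threshold, so both pay little. In our campaign, each account is charged its own random price whether or not it is pivotal.

\section{Extensions}
We record two variations of Theorem~\ref{main}.

\subsection{A Cost per User}
Suppose that serving $S\ne\emptyset$ costs $K+d|S|$, with $K>0$ and $d\ge0$, and adapt No Deficit and the social cost accordingly. Discard all bids below $d$, run our mechanism on the bids $(b_i-d)/K$, and charge $Kp_i+dx_i$.

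The revenue covers the expected cost. An agent with $V<d$ cannot obtain a positive payoff. For an agent with $V\ge d$ and accounts $B$, the payoff is at most
\[
(V-d)\max_{j\in B}x_j-K\sum_{j\in B}p_j,
\]
with equality for a single account. So Sybil-proofness carries over. Both the social cost and its optimum equal $\sum_i\min\{v_i,d\}$ plus $K$ times the corresponding quantity in the reduced problem. The bound of Theorem~\ref{main} therefore holds for every such cost function.

\subsection{Timing of Payments}
We have specified only expected payments. If account $i$ is charged $p_i/x_i$ when served, the mechanism is individually rational in every realization. If it is instead charged $p_i/\max_jx_j$ whenever the good is produced, the cost is covered in every realization. Neither choice changes incentives or social cost.

\section{Conclusion}
In cost sharing for an excludable public good, the linear loss from Sybil-proofness comes from determinism. With randomization, a designer who cannot verify identities achieves nearly the same order of social cost as one who can. We close with three questions.

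We have determined the optimal ratio only up to a factor $(\log\log n)^3$.
\begin{question}
Is there a Sybil-proof mechanism with no deficit and ratio $O(\log n)$?
\end{question}

Our two ways of collecting payments give different guarantees, and we do not know whether they can be combined.
\begin{question}
Can a polylogarithmic ratio be achieved with both Individual Rationality and No Deficit holding in every realization?
\end{question}

Finally, our campaign funds a single fixed cost.
\begin{question}
Does Theorem~\ref{main} extend to costs that are concave in the number of users, or to network design costs?
\end{question}

\begin{thebibliography}{99}

\bibitem[Bagnoli and Lipman(1989)]{bl}
Bagnoli, M. and Lipman, B. L. (1989). Provision of public goods: Fully implementing the core through private contributions. \emph{Review of Economic Studies}, 56(4).

\bibitem[Dobzinski et~al.(2008)]{dmrs}
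Dobzinski, S., Mehta, A., Roughgarden, T., and Sundararajan, M. (2008). Is Shapley cost sharing optimal? In \emph{Proceedings of SAGT}.

\bibitem[Goldberg et~al.(2006)]{ghksw}
Goldberg, A. V., Hartline, J. D., Karlin, A. R., Saks, M., and Wright, A. (2006). Competitive auctions. \emph{Games and Economic Behavior}, 55(2).

\bibitem[Iwasaki et~al.(2010)]{iwasaki}
Iwasaki, A., Conitzer, V., Omori, Y., Sakurai, Y., Todo, T., Guo, M., and Yokoo, M. (2010). Worst-case efficiency ratio in false-name-proof combinatorial auction mechanisms. In \emph{Proceedings of AAMAS}, pages 633--640.

\bibitem[Mazorra(2023)]{mazorra}
Mazorra, B. (2023). On the optimality of Shapley mechanism for funding public excludable goods under Sybil strategies. arXiv:2312.17058.

\bibitem[Mazorra and Della~Penna(2023)]{mdp}
Mazorra, B. and Della Penna, N. (2023). The cost of Sybils, credible commitments, and false-name proof mechanisms. arXiv:2301.12813.

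\bibitem[McSherry and Talwar(2007)]{mt}
McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. In \emph{Proceedings of FOCS}.

\bibitem[Moulin and Shenker(2001)]{ms}
Moulin, H. and Shenker, S. (2001). Strategyproof sharing of submodular costs: Budget balance versus efficiency. \emph{Economic Theory}, 18(3).

\bibitem[Myerson(1981)]{myerson}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Pan et~al.(2024)]{pan}
Pan, M., Mazorra, B., Schlegel, C., and Mamageishvili, A. (2024). On Sybil-proof mechanisms. arXiv preprint.

\bibitem[Roughgarden and Sundararajan(2009)]{rs}
Roughgarden, T. and Sundararajan, M. (2009). Quantifying inefficiency in cost-sharing mechanisms. \emph{Journal of the ACM}, 56(4).

\bibitem[Yokoo et~al.(2004)]{yokoo}
Yokoo, M., Sakurai, Y., and Matsubara, S. (2004). The effect of false-name bids in combinatorial auctions: New fraud in internet auctions. \emph{Games and Economic Behavior}, 46(1):174--188.

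\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{calc}}
\begin{proof}
The function $L$ is decreasing, with $L>3.9$ on $(0,2]$ and $L>4$ on $(0,1]$.

(a) It follows that $A$ is decreasing and $A\ge2000$. Since $L(t/2)=L(t)+\ln2\le L(t)^2$, we have $A(t/2)\le2A(t)$. The function $t\,g(t)$ is a constant divided by $L(\ln L)^3$, so it is increasing. On $(0,1]$,
\[
-t\,(\ln g)'(t)=1-\frac1L-\frac{3}{L\ln L}\ge1-\frac4L>0,
\]
so $g$ is decreasing.

(b) On $(0,2)$ we have $h'(z)=A(z)h(z)/z>0$ and
\[
z\,(\ln h')'(z)=A(z)-1-\frac1{L(z)\ln L(z)}>0 .
\]
Also $h(z)\le(z/2)^{2000}$ there, so $h$ is continuous at $0$ and $h'(0)=0$. Hence $h$ is convex on $(-\infty,2]$. Its slope is at most $A(2)/2\le A(1)$.

(c) For $t\ge w$, the logarithmic derivative of $h$ is at most $A(w)/w$.

(d) For $z\le0$ the left-hand side is zero. For $0<z\le3w/2$, convexity gives $w\,h'(z)\le16\,h(z+w/16)$. The interval $[z+w/16,\,z+w/8]$ lies in $(0,2w]$. On it, the logarithmic derivative of $h$ is at least $A(2w)/(2w)\ge A(w)/(4w)$. Writing $L=L(w)$, we obtain
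\[
w\,h'(z)\le16\,e^{-A(w)/64}\,h(z+w/8)\le16\,L^{-31}\,h(z+w/8).
\]
On the other hand, $w\,g(w)\ge40000^{-2}L^{-4}$. Since $L^{27}>4^{27}>128\cdot40000^2$, we have $16L^{-31}\le w\,g(w)/8$.
\end{proof}

\section{Proof of Proposition~\ref{lower}}
\begin{proof}
Draw $n$ values independently, with $\Pr[v_i\ge t]=\min\{1,1/(4nt)\}$ for $0<t\le1/4$ and $\Pr[v_i>1/4]=0$.

By Myerson's payment formula, each agent faces a random posted price that does not depend on her own value. Her expected payment is therefore at most $\sup_t t\Pr[v_i\ge t]=1/(4n)$. By No Deficit, the good is produced with probability at most $1/4$.

The total value has mean $(1+\ln n)/4$ and variance at most $n\,\E[v_1^2]\le1/8$. By Chebyshev's inequality, it is at least $(\ln n-1)/4$ with probability at least $1/2$. With probability at least $1/4$, the total value is this large and nobody is served. Hence some profile has social cost at least $(\ln n-1)/16$, while the optimum is always at most $1$.
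\end{proof}

\end{document}
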